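\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand\Rr{{\mathbb R}}
\newcommand\Cc{{\mathbb C}}
\newcommand\Zz{{\mathbb Z}}
\newcommand\Pp{{\mathbb P}}
\newcommand\avec{{\bf a}}
\newcommand\bvec{{\bf b}}
\newcommand\cvec{{\bf c}}
\newcommand\pvec{{\bf p}}
\newcommand\qvec{{\bf q}}
\newcommand\uvec{{\bf u}}
\newcommand\wvec{{\bf w}}
\newcommand\zvec{{\bf z}}
\newcommand\Fvec{{\bf F}}
\newcommand\Amat{{\mathrm A}}
\newcommand\Jmat{{\mathrm J}}
\newcommand\Kmat{{\mathrm K}}
\newcommand\Mmat{{\mathrm M}}
\newcommand\Ecal{{\mathcal E}}
\newcommand\Zcal{{\mathcal Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

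\begin{document}

\title{Higher Maslov indices and higher-corank singularities of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foxman and Robbins expressed the Maslov index of a closed curve, for an integrable system in $\Rr^{2n}$, as a signed count of nondegenerate singularities of corank one. We extend their formula to the Maslov classes of every degree and to arbitrary cotangent bundles. For odd $k$, the Maslov index of the boundary of a $2k$-dimensional chain receives $\pm2$ from each corank-$k$ singularity which the chain crosses transversally, and nothing from singularities of lower corank. The latter may be degenerate: we require only that, at each of them, the integrals with nilpotent linearised flow form a space of dimension at most one. This bound is sharp. The result follows from a formula for all the Chern classes of any symplectic manifold carrying an integrable system. Polynomial examples show that the indices can be nonzero for every odd $k$.
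\end{abstract}

\section{Introduction}\label{sec:intro}

The Maslov index is the first of a sequence of invariants of a field of Lagrangian planes. Arnold \cite{arnold} identified it with a cohomology class of degree one on the Lagrangian Grassmannian, and there are further classes in degrees $5,9,13,\ldots$ \cite{fuks,vaisman}. An integrable system provides a field of Lagrangian planes on its regular set, and hence a sequence of Maslov classes there. If a cycle which bounds in phase space has a nonzero index, then every chain spanning it meets the singular set. One would like to know which singularities are responsible, and what each contributes.

Foxman and Robbins \cite{FR} answered this in degree one for systems in $\Rr^{2n}$. If a disk meets the singular set only at nondegenerate points of corank one, and does so transversally, the Maslov index of its boundary is $2\sum_j\sigma_j\sgn\tau(x_j)$. Here $\sigma_j$ is an intersection sign and $\sgn\tau$ distinguishes hyperbolic from elliptic points. They proposed extending the formula to cotangent bundles and to the higher Maslov classes, expecting these to be produced by singularities of higher corank. This paper carries out both extensions.

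Higher Maslov classes in the presence of singularities have been studied by Suzuki \cite{suzuki} and by Izawa and Nakajima \cite{izawa}, who relate them to residue classes of general Lagrangian subbundles. Closer to our subject is work on Chern classes of integrable systems. Oshemkov \cite{osh04,osh10} studied the singular set as the degeneracy set of a collection of sections of the complex tangent bundle. For nondegenerate systems with two freedoms this set, suitably oriented, is dual to $c_1$; see also Symington \cite{symington} for the almost toric case. The second Chern class has been expressed through critical loci by Gross \cite{gross} for torus fibrations of Calabi--Yau threefolds, and by Sawon \cite{sawon} for holomorphic Lagrangian fibrations. For toric manifolds all the Chern classes are sums of orbit closures \cite{danilov}. Zung \cite{zungsurvey} notes that, for a nondegenerate system in dimension four, $c_2$ is a signed count of fixed points, and points to localisation for general integrable systems as largely open. We know of no earlier formula covering all degrees and all types of nondegenerate singularity. Ours also allows many degenerate singularities.

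We use the following notation. Let $X$ be a $2n$-dimensional symplectic manifold, with symplectic form $[\cdot,\cdot]=\sum dq_\alpha\wedge dp_\alpha$ in canonical coordinates. Fix an almost complex structure $\Jmat$ for which $[\Jmat\cdot,\cdot]$ is a Riemannian metric. In $\Rr^{2n}$ we take $\Jmat(\qvec,\pvec)=(\pvec,-\qvec)$, with complex coordinate $\qvec-i\pvec$. This choice reproduces the signs of \cite{FR}. With it, the complex orientation of a complex $k$-dimensional subspace is $(-1)^k$ times its symplectic orientation.

Let $\Fvec=(F_1,\ldots,F_n)$ be smooth functions in involution. For $\avec\in\Rr^n$, let $\xi_\avec$ be the Hamiltonian vector field of $\avec\cdot\Fvec$, and put
\begin{equation}
\lambda(x)=\{\xi_\avec(x)\mid\avec\in\Rr^n\},\qquad
N(x)=\{\avec\in\Rr^n\mid\xi_\avec(x)=0\}.
\end{equation}
The space $\lambda(x)$ is isotropic; its skew-orthogonal complement is written $\lambda^\angle(x)$. The {\it corank} of $x$ is $\dim N(x)$. The points of corank $k$ form the set $\Sigma_k$, those of corank at least $k$ form the closed set $\Sigma_{\ge k}$, and $R=\Sigma_0$ is the regular set.

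Fix a connection $\nabla$ on $TX$. For $\cvec=\avec+i\bvec\in\Cc^n$, let
\begin{equation}\label{eq:MK}
\Mmat(x)\cvec=\xi_\avec(x)+\Jmat\xi_\bvec(x),\qquad
\Kmat(x,\cvec)=\nabla\xi_\avec(x)+i\nabla\xi_\bvec(x).
\end{equation}
Thus $\Mmat(x):\Cc^n\to(T_xX,\Jmat)$ is complex linear, while $\Kmat(x,\cvec)$ acts on $T_xX\otimes_\Rr\Cc$. For $\avec\in N(x)$, $\Kmat(x,\avec)$ is the linearisation of $\xi_\avec$ at its zero $x$, and does not depend on $\nabla$. Define $\tau_j(x,\cvec)$ to be $(-1)^j$ times the coefficient of $t^{2n-2j}$ in $\det(t-\Kmat(x,\cvec))$. It is a homogeneous polynomial of degree $2j$ in $\cvec$, with real coefficients smooth in $x$. Let
\begin{equation}\label{eq:Delta}
\Delta_k=\{x\in\Sigma_k\mid\tau_k(x,\cdot)\text{ is not identically zero on }N(x)\}.
\end{equation}
On $N(x)$ we have $\tau_1=\frac12\Tr\Kmat^2$, so $\Delta_1$ is the set studied in \cite{FR}. We shall see that $\tau_k(x,\cdot)$ does not change sign on $N(x)$ for $x\in\Delta_k$, which defines $\sgn\tau_k(x)=\pm1$. We shall also see that
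\begin{equation}
Z(x)=\{\avec\in N(x)\mid\Kmat(x,\avec)\text{ is nilpotent}\}
\end{equation}
is a linear subspace. We call $d(x)=\dim Z(x)$ the {\it defect} of $x$. The singularities of defect zero are those which are nondegenerate in the usual sense \cite{eliasson,zung}.

Section~\ref{sec:sing} contains the local analysis; in particular, $\Delta_k$ is a symplectic submanifold of codimension $2k$. In Sections~\ref{sec:chern} and~\ref{sec:maslov} we consider a $2k$-dimensional chain which meets $\Sigma_{\ge k}$ only by crossing $\Delta_k$ transversally, at points $x_j$ with signs $\sigma_j$, and along which $d\le1$. Theorem~\ref{thm:chern} states that the $k$th Chern number of the chain is $\sum_j\sigma_j\sgn\tau_k(x_j)$. Theorem~\ref{thm:maslov} states that, in a cotangent bundle and for odd $k$, the Maslov index of its $(2k-1)$-dimensional boundary $C$ is
\begin{equation}\label{eq:main}
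\mu_k(C)=2\sum_j\sigma_j\sgn\tau_k(x_j).
\end{equation}
The theorem of Foxman and Robbins is the case of a two-dimensional disk in $\Rr^{2n}$. Nothing is assumed about the dimension or smoothness of the singular sets of lower corank. In Section~\ref{sec:examples} we give, for every odd $k\ge3$, an example in which both sides of \eqref{eq:main} are nonzero, and an example with $d\le2$ in which \eqref{eq:main} fails.

\section{The singular set of corank $k$}\label{sec:sing}

We first describe the spectrum of $\Kmat$ at an arbitrary singular point. We then compute the derivative of $\Mmat$ at points of $\Delta_k$, which will supply the signs in our formulas. Where the point $x$ is fixed we omit it from the notation.

An isotropic subspace $I$ is orthogonal to $\Jmat I$. Hence
\begin{equation}\label{eq:isotropic}
v,v'\in I,\quad v+\Jmat v'=0\quad\Longrightarrow\quad v=v'=0.
\end{equation}
Taking $I=\lambda$ gives, as in \cite{FR},
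\begin{equation}\label{eq:kerM}
\ker\Mmat=N_\Cc:=N+iN,\qquad \im\Mmat=\lambda\oplus\Jmat\lambda.
\end{equation}
In particular, $\Mmat$ trivialises $TX$ over $R$.

\begin{prop}\label{prop:weights}
Let $x\in\Sigma_r$. The operators $\Kmat(\avec)$, $\avec\in N$, commute, annihilate $\lambda$, and take values in $\lambda^\angle$. There are linear forms $w_1,\ldots,w_r$ on $N_\Cc$, unique up to order and signs, such that
\begin{equation}\label{eq:weights}
\det(t-\Kmat(\cvec))=t^{2n-2r}\prod_{l=1}^r\left(t^2-w_l(\cvec)^2\right),\qquad\cvec\in N_\Cc.
\end{equation}
The product is the characteristic polynomial of $\Kmat(\cvec)$ on $(\lambda^\angle/\lambda)\otimes\Cc$. The collection $\{\pm w_l\}$, counted with multiplicity, is invariant under $w\mapsto w^*$, where $w^*(\cvec)=\overline{w(\bar\cvec)}$.
\end{prop}

\begin{proof}
The fields $\xi_\avec$ commute. Evaluating their brackets at $x$ gives $\Kmat(\avec)\lambda=0$ for $\avec\in N$, and linearising the brackets shows that these operators commute. They are infinitesimally symplectic, so $[\Kmat(\avec)v,v']=-[v,\Kmat(\avec)v']=0$ for $v'\in\lambda$. They therefore induce zero on both $\lambda$ and $T_xX/\lambda^\angle$.

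On the complexification of the $2r$-dimensional symplectic space $\lambda^\angle/\lambda$ they can be made simultaneously triangular. The characteristic polynomial there is thus a product of $2r$ factors $t-w(\cvec)$ with $w$ linear. As a polynomial in $(t,\cvec)$ it is real, and even in $t$. The remaining assertions follow from unique factorisation.
\end{proof}

We call the $w_l$ the {\it weights} at $x$. On $N_\Cc$, $\tau_j$ is the $j$th elementary symmetric function of $w_1^2,\ldots,w_r^2$. In particular,
\begin{equation}\label{eq:vanish}
\tau_j(x,\cdot)=0\ \text{ on }N_\Cc(x)\quad\text{if }j>\dim N(x).
\end{equation}
The common kernel of the weights is invariant under conjugation, and its real points form $Z$. So $Z$ is a subspace, and the common kernel is $Z_\Cc$.

The defect vanishes precisely when the weights are linearly independent. This says that the $\Kmat(\avec)$ induce a Cartan subalgebra of $\mathfrak{sp}(\lambda^\angle/\lambda)$, which is the usual definition of nondegeneracy. A nondegenerate point of corank $k$ lies in $\Delta_k$. For $k>1$, $\Delta_k$ may also contain resonant points, where the weights are nonzero but dependent.

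\begin{prop}\label{prop:split}
Let $x\in\Delta_k$. There is a decomposition $T_xX=E_0\oplus E_*$ into skew-orthogonal symplectic subspaces, invariant under $\Kmat(\avec)$ for all $\avec\in N$, such that $\dim E_*=2k$ and
\begin{equation}\label{eq:split}
\lambda^\angle=\lambda\oplus E_*,\qquad \Kmat(\avec)E_0\subset\lambda,\qquad
\det\left(\Kmat(\cvec)|_{E_*\otimes\Cc}\right)=(-1)^k\tau_k(\cvec)
\end{equation}
for $\avec\in N$, $\cvec\in N_\Cc$. Moreover, $\tau_k$ does not change sign on $N$.
\end{prop}

\begin{proof}
Choose $\avec_0\in N$ with $\tau_k(\avec_0)\ne0$, and let $E_0$ and $E_*$ be the kernel and image of $\Kmat(\avec_0)^{2n}$. They are complementary, and invariant by commutativity. They are skew-orthogonal because $\Kmat(\avec_0)$ is infinitesimally symplectic, and so each is symplectic. By \eqref{eq:weights}, $\dim E_0=2n-2k$. The isotropic subspace $\lambda\subset E_0$ has dimension $n-k$, so it is Lagrangian in $E_0$. Hence $\lambda^\angle=\lambda\oplus E_*$ and $\Kmat(\avec)E_0\subset E_0\cap\lambda^\angle=\lambda$. The determinant is obtained by identifying $E_*$ with $\lambda^\angle/\lambda$.

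Finally, $\tau_k=(w_1\cdots w_k)^2$ and $w_1^*\cdots w_k^*=\pm w_1\cdots w_k$. So $w_1\cdots w_k$ is either real throughout $N$ or imaginary throughout $N$.
\end{proof}

At a nondegenerate point with $k_e$ elliptic, $k_h$ hyperbolic and $k_f$ focus-focus components, there are $k_e$ imaginary weights, $k_h$ real weights and $k_f$ conjugate pairs. In this case
\begin{equation}\label{eq:williamson}
\sgn\tau_k(x)=(-1)^{k_e}=(-1)^{k+k_h}.
\end{equation}

For $\cvec=\avec+i\bvec\in N_\Cc(x)$, the vector field $\Mmat\cvec$ vanishes at $x$. Its derivative there, taken modulo $\im\Mmat(x)$, is the real linear map
\begin{equation}\label{eq:D}
D_\cvec:T_xX\to T_xX/\im\Mmat,\qquad D_\cvec v=\Kmat(\avec)v+\Jmat\Kmat(\bvec)v\ \bmod\im\Mmat.
\end{equation}

\begin{prop}\label{prop:D}
Let $x\in\Delta_k$, and let $\cvec\in N_\Cc$ satisfy $\tau_k(\cvec)\ne0$. Then $D_\cvec$ vanishes on $E_0$ and maps $E_*$ isomorphically onto $T_xX/\im\Mmat$. With the symplectic orientation on $E_*$ and the complex orientation on the quotient, this isomorphism has sign $\sgn\tau_k(x)$.
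\end{prop}

\begin{proof}
The vanishing on $E_0$ follows from \eqref{eq:split}. Let $v\in E_*$. Since $\Kmat(\avec)$ and $\Kmat(\bvec)$ commute and are infinitesimally symplectic,
\[
[\Kmat(\avec)v,\Kmat(\bvec)v]=-[v,\Kmat(\avec)\Kmat(\bvec)v]=[\Kmat(\bvec)v,\Kmat(\avec)v],
\]
so this quantity is zero. Thus $\lambda$, $\Kmat(\avec)v$ and $\Kmat(\bvec)v$ span an isotropic subspace. If $D_\cvec v=0$, then \eqref{eq:isotropic} shows that $\Kmat(\avec)v$ and $\Kmat(\bvec)v$ lie in $\lambda\cap E_*=0$. Then $\Kmat(\cvec)v=0$, and $v=0$ by \eqref{eq:split}. As the dimensions agree, $D_\cvec|_{E_*}$ is an isomorphism.

The set $\{\tau_k\ne0\}$ is connected in $N_\Cc$, so the sign may be computed for real $\cvec=\avec$. Identify $T_xX/\im\Mmat$ with the orthogonal complement $G$ of $\lambda\oplus\Jmat\lambda$. This is a complex subspace, and $\lambda^\angle=\lambda\oplus G$. Then $D_\avec|_{E_*}$ is $\Kmat(\avec)|_{E_*}$ followed by the projection $E_*\to G$ along $\lambda$, which is symplectic. Its sign for the symplectic orientations is therefore $(-1)^k\sgn\tau_k(x)$. Passing to the complex orientation of $G$ removes the factor $(-1)^k$.
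\end{proof}

The next statement is known for $k=1$ \cite{FR} and at nondegenerate points \cite{zung}. We include a short proof which covers resonant points.

\begin{thm}\label{thm:submanifold}
$\Delta_k$ is a symplectic submanifold of codimension $2k$, open in $\Sigma_{\ge k}$. At each of its points $T_x\Delta_k=E_0$ and $(T_x\Delta_k)^\angle=E_*$.
\end{thm}

\begin{proof}
After a linear change of the integrals we may assume that $dF_1,\ldots,dF_k$ vanish at $x$, and that $F_1$ corresponds to a vector $\avec_0$ with $\tau_k(\avec_0)\ne0$. By the Darboux--Carath\'eodory theorem there are canonical coordinates $(\theta,I,\zeta)$ near $x$, with $I=(F_{k+1},\ldots,F_n)$, $\theta$ conjugate to $I$, and $\zeta\in\Rr^{2k}$. The integrals do not depend on $\theta$. Nearby points have corank at most $k$, with equality exactly where $\partial_\zeta F_l=0$ for all $l\le k$.

The Hessian $\partial_\zeta^2F_1$ is nonsingular near $x$, so $\partial_\zeta F_1=0$ defines a submanifold of codimension $2k$. Differentiate $\{F_1,F_l\}=\partial_\zeta F_1\cdot\Jmat_0\,\partial_\zeta F_l=0$ with respect to $\zeta$, where $\Jmat_0$ is the standard symplectic matrix. On the submanifold this gives $\partial_\zeta F_l=0$. So the submanifold coincides locally with $\Sigma_{\ge k}$, and it lies in $\Delta_k$ because the Hessian is nonsingular. Its tangent space at $x$ is $\{v\mid\Kmat(\avec_0)v\in\lambda\}$. This contains $E_0$ and has the same dimension.
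\end{proof}

\section{Singularity formula for the Chern classes}\label{sec:chern}

Let $1\le k\le n$. By a {\it $2k$-chain} we mean a continuous map $S:W\to X$, smooth in the interior, where $W$ is a compact oriented smooth $2k$-manifold and $S(\partial W)\subset R$. The boundary may be empty. The complex bundle $\Ecal=S^*TX$ is trivialised over $\partial W$ by $\Mmat$. It therefore descends to a bundle $\hat\Ecal$ on $W/\partial W$, with Chern classes $c_j(\hat\Ecal)\in H^{2j}(W,\partial W;\Zz)$ for $j\ge1$. The {\it Chern number} of the chain is
\begin{equation}
\gamma_k(S)=\langle c_k(\hat\Ecal),[W,\partial W]\rangle.
\end{equation}
For closed $W$ it is the value of $c_k(TX)$ on $S_*[W]$.

\begin{defn}\label{def:admissible}
A $2k$-chain $S$ is {\em admissible} if
\begin{itemize}
\item[i)] $S^{-1}(\Sigma_{\ge k})$ consists of finitely many points $e_j$, their images $x_j=S(e_j)$ lie in $\Delta_k$, and $S$ is transverse to $\Delta_k$ at each $e_j$;
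\item[ii)] $d(S(y))\le1$ for all $y\in W$.
\end{itemize}
The sign $\sigma_j$ is that of the isomorphism $T_{e_j}W\to E_*(x_j)$ obtained by composing $dS$ with the projection along $E_0(x_j)$, where $E_*(x_j)$ has its symplectic orientation.
\end{defn}

All points of $\Sigma_1$ and of $\Delta_2$ have defect at most one. So for $k\le2$, condition ii) follows from i). In particular, the nondegenerately transverse disks of \cite{FR} are admissible.

The usual description of $c_k$, as the locus where $n-k+1$ generic sections are dependent, cannot be applied directly to the fields $\xi_\avec$. They are far from generic: corank $k$ occurs on $\Delta_k$ in codimension $2k$, whereas for generic complex matrices it occurs in codimension $2k^2$. We shall instead count the null vectors of $\Mmat$ at which $\Kmat$ has prescribed spectral invariants. Passing to a projective space of null vectors is standard in the theory of degeneracy loci \cite{fulton}, and the use of invariant polynomials of a linearised vector field goes back to Bott \cite{bott}.

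We use the elementary index theory of a continuous section of an oriented vector bundle over an oriented manifold whose dimension equals the rank. A compact set of interior zeros which is open in the zero set has an integer index. The index is additive and invariant under homotopies which keep the set isolated. On a compact manifold with no zeros on the boundary, the total index is the relative Euler number.

Fix an admissible chain, and write $N(y)$, $\tau_j(y,\cvec)$, etc.\ for the corresponding objects at $S(y)$. Put
\[
r=k-1,\qquad P=W\times\Cc P^{n-1},\qquad Q(\cvec)=\textstyle\sum_\alpha c_\alpha^2 .
\]
Let $H$ be the dual of the tautological line bundle on $\Cc P^{n-1}$, and let $h=c_1(H)$. Then $\cvec\mapsto\Mmat(y)\cvec$ is a section $m$ of $\Ecal\otimes H$ over $P$. By \eqref{eq:kerM}, its zero set is
\[
Y=\{(y,[\cvec])\mid\cvec\in N_\Cc(y)\},
\]
which does not meet $\partial P$. For $\uvec\in\Cc^r$, let $\Phi_j(\uvec)$ be the $j$th elementary symmetric function of $u_1^2,\ldots,u_r^2$, and let $\Phi=(\Phi_1,\ldots,\Phi_r)$. Consider the section
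\begin{equation}\label{eq:section}
s_\uvec=\left(m,\ \tau_1-\Phi_1(\uvec)Q,\ \ldots,\ \tau_r-\Phi_r(\uvec)Q^r\right)
\end{equation}
of $(\Ecal\otimes H)\oplus H^2\oplus H^4\oplus\cdots\oplus H^{2r}$. This bundle has real rank $2n+2r=\dim P$.

\begin{prop}\label{prop:total}
For every $\uvec$, the total index of $s_\uvec$ is $2^rr!\,\gamma_k(S)$.
\end{prop}

\begin{proof}
On $\partial P$, $s_\uvec$ is homotopic to $(m,0)$ through nonvanishing sections. Its relative Euler class is therefore the product of the relative Euler class of $m$ with $\prod_{j=1}^r(2jh)=2^rr!\,h^r$. In the given trivialisation over $\partial W$, $m$ does not depend on $y$. So its relative Euler class may be computed on $(W/\partial W)\times\Cc P^{n-1}$, relative to the fibre over the base point. That fibre is a retract, so the relative class is determined by the absolute one, which is
\[
c_n(\hat\Ecal\otimes H)=\sum_{j=1}^nc_j(\hat\Ecal)\,h^{n-j}.
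\]
After multiplication by $h^{k-1}$, only the term $j=k$ contributes to the value on $[P,\partial P]$.
\end{proof}

The bound on the defect gives the following uniform estimate.

\begin{prop}\label{prop:delta}
There is $\delta>0$ such that, whenever $y\in W$ has $d(y)=1$ and $\avec\in N(y)$ is orthogonal to $Z(y)$, the spectral radius of $\Kmat(y,\avec)$ is at least $\delta|\avec|$.
\end{prop}

\begin{proof}
Consider the triples $(y,\avec,\bvec)$, where $\avec\in N(y)$ and $\bvec\in Z(y)$ are orthogonal unit vectors. They are defined by closed conditions, and so form a compact set. On this set $\avec\notin Z(y)$, since $d(y)\le1$. The spectral radius of $\Kmat(y,\avec)$ is thus a positive continuous function on it.
\end{proof}

\begin{thm}\label{thm:chern}
For any integrable system on a symplectic manifold, and any admissible $2k$-chain $S$,
\begin{equation}\label{eq:chern}
\gamma_k(S)=\sum_j\sigma_j\sgn\tau_k(x_j).
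\end{equation}
\end{thm}

\begin{proof}
We divide the zeros of $s_\uvec$ into those lying over the $e_j$ and the rest. The former give the right-hand side of \eqref{eq:chern}. The latter are divided further according to the real structure of the weights, and each part is shown to have index zero by a different choice of $\uvec$.

\medskip\noindent{\it Step 1. Separating the zeros.}
For each $j$, the variety
\[
\{[\cvec]\in\Pp(N_\Cc(e_j))\mid\tau_k(e_j,\cvec)=0,\ Q(\cvec)\ne0\}
\]
has complex dimension less than $r$, because $x_j\in\Delta_k$. The images of these varieties under $(\tau_1/Q,\ldots,\tau_r/Q^r)$ therefore lie in a proper algebraic subset $\Gamma$ of $\Cc^r$. Let
\[
\Omega=\{\uvec\in\Cc^r\mid 0<|u_l|<\delta\text{ for all }l,\ \ u_l\ne\pm u_{l'}\text{ for }l\ne l',\ \ \Phi(\uvec)\notin\Gamma\}.
\]
Since $\Phi$ is onto, $\Omega$ is a polydisk with a proper algebraic subset removed. It is connected, and it meets every real form of $\Cc^r$. The map $\Phi$ is locally biholomorphic on $\Omega$. (For $r=0$, $\Omega$ is a point.) Let
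\[
\Zcal=\{(y,[\cvec],\uvec)\in P\times\Omega\mid s_\uvec(y,[\cvec])=0\}.
\]

At a point of $\Zcal$, $\tau_k$ and $Q$ cannot both vanish. If they did, then $\tau_1=\cdots=\tau_k=0$. As the corank is at most $k$, every weight would vanish at $\cvec$, so that $\cvec\in Z_\Cc(y)$. But $d(y)\le1$, so $\cvec$ would be a nonzero multiple of a real vector, and then $Q(\cvec)\ne0$.

If $y=e_j$, it follows that $\tau_k\ne0$, since otherwise $\Phi(\uvec)\in\Gamma$. If $y$ is none of the $e_j$, its corank is at most $r$, so $\tau_k=0$ by \eqref{eq:vanish}, and hence $Q\ne0$. Thus $\Zcal$ is the disjoint union of the closed sets
\[
\Zcal_j=\Zcal\cap\{y=e_j\}\qquad\text{and}\qquad\Zcal'=\Zcal\cap\{\tau_k=0\}.
\]
We write $\Zcal_j(\uvec)\subset P$, etc.\ for the slices at fixed $\uvec$.

\medskip\noindent{\it Step 2. The zeros over $e_j$.}
Let $O_j$ be the open subset of $\{e_j\}\times\Pp(N_\Cc(e_j))\cong\Cc P^r$ on which $\tau_k\ne0$. Consider the derivative of $m$ at $(e_j,[\cvec])\in O_j$. Along $\Cc P^{n-1}$ it is the complex linear map induced by $\Mmat(x_j)$, with kernel $TO_j$ and image $\im\Mmat(x_j)$. Along $W$, and modulo this image, it is $D_\cvec\circ dS(e_j)$. By Proposition~\ref{prop:D} and transversality, the latter is an isomorphism of sign $\sigma_j\sgn\tau_k(x_j)$.

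Hence $m$ is transverse to the zero section along $O_j$, and $Y$ coincides with $O_j$ nearby. The orientation induced on $O_j$ is $\sigma_j\sgn\tau_k(x_j)$ times the complex one. The index of $\Zcal_j(\uvec)$ is then the index of the last $r$ components of \eqref{eq:section}, restricted to this oriented manifold. These components form a section of $H^2\oplus\cdots\oplus H^{2r}$ over $\Cc P^r$, and by Step 1 all its zeros lie in $O_j$. So, for $\uvec\in\Omega$,
\begin{equation}\label{eq:local}
\text{the index of }\Zcal_j(\uvec)\text{ is }\ 2^rr!\,\sigma_j\sgn\tau_k(x_j).
\end{equation}
By Proposition~\ref{prop:total}, it remains to show that $\Zcal'(\uvec)$ has index zero. This set is empty if $r=0$, so we assume $r\ge1$.

\medskip\noindent{\it Step 3. Real structures.}
Let $(y,[\cvec],\uvec)\in\Zcal'$. Normalise $\cvec$ by $Q(\cvec)=1$, which determines it up to sign. Then $\tau_r(y,\cvec)=(u_1\cdots u_r)^2\ne0$, so $y$ has corank exactly $r$. The numbers $w_l(\cvec)^2$ are the $u_l^2$ in some order. Since the $2r$ numbers $\pm u_l$ are distinct, there is exactly one choice of order and signs of the weights for which
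\[
\wvec=(w_1,\ldots,w_r):N_\Cc(y)\to\Cc^r\qquad\text{satisfies}\qquad\wvec(\cvec)=\uvec .
\]
Replacing $\cvec$ by $-\cvec$ replaces $\wvec$ by $-\wvec$.

Both $N(y)$ and $\wvec$ depend continuously on $(y,\cvec,\uvec)$. For $N(y)$ this holds because its dimension is constant. Along a convergent sequence the weights are bounded, since their values are eigenvalues of $\Kmat$. Any limit of them satisfies \eqref{eq:weights} and $\wvec(\cvec)=\uvec$, and is therefore the labelled system of weights at the limit point.

The $2r$ forms $\pm w_l$ are distinct. By Proposition~\ref{prop:weights}, there are unique signs $\epsilon_l$ and a unique permutation $\nu$ with $w_l^*=\epsilon_lw_{\nu(l)}$. The formula $\rho(v)_l=\epsilon_l\bar v_{\nu(l)}$ defines an antilinear involution $\rho$ of $\Cc^r$. Its fixed set $L_\rho$ is a real form of $\Cc^r$, and
\begin{equation}\label{eq:real}
\wvec(N(y))\subset L_\rho .
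\end{equation}
The involution does not depend on the sign of $\cvec$, and there are finitely many possibilities for it. By continuity of $\wvec$, the subset $\Zcal_\rho$ of $\Zcal'$ on which it takes a given value is closed.

We have now partitioned $\Zcal$ into finitely many closed subsets $\Zcal_j$, $\Zcal_\rho$ of $P\times\Omega$. Since $P$ is compact, disjoint neighbourhoods of their slices at $\uvec$ also contain the respective slices at nearby values. So the index of each $\Zcal_\rho(\uvec)$ is locally constant in $\uvec$, and hence constant on $\Omega$.

\medskip\noindent{\it Step 4. Each $\Zcal_\rho(\uvec)$ has index zero.}
Fix $\rho$ and write $L=L_\rho$. By Step 3 we may choose $\uvec\in\Omega\cap L$. On a small open neighbourhood $U$ of $\Zcal_\rho(\uvec)$ in $P$, trivialise $H^{2j}$ by $Q^j$ and define
\[
\phi=\Phi^{-1}(\tau_1/Q,\ldots,\tau_r/Q^r):U\to\Omega,
\]
using the local inverse of $\Phi$ which takes $\Phi(\uvec)$ to $\uvec$. As $\Phi$ is biholomorphic near $\uvec$, the required index equals that of the section $(m,\phi-\uvec)$ on $U$.

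For $(y,[\cvec])\in Y\cap U$, the triple $(y,[\cvec],\phi(y,[\cvec]))$ lies in $\Zcal$. If $U$ is small it lies in $\Zcal_\rho$, which is open in $\Zcal$. Let $\wvec$ be its labelled system of weights, and write the normalised vector as $\cvec=\avec+i\bvec$, with $\avec,\bvec\in N(y)$. The condition $Q(\cvec)=1$ and \eqref{eq:real} give
\begin{equation}\label{eq:ab}
\avec\cdot\bvec=0,\qquad|\avec|\ge1,\qquad\phi=\wvec(\avec)+i\wvec(\bvec),\qquad\wvec(\avec),\wvec(\bvec)\in L.
\end{equation}

We claim that, at points of $\Zcal_\rho(\uvec)$, $\wvec$ is injective on $N(y)\cap\avec^\perp$. Its kernel on $N(y)$ is $Z(y)$, so the claim can fail only if $d(y)=1$ and $\avec$ is orthogonal to $Z(y)$. But $\phi=\uvec\in L$ at these points, so $\wvec(\avec)=\uvec$. The spectral radius of $\Kmat(y,\avec)$ is then $\max_l|u_l|<\delta\le\delta|\avec|$, contrary to Proposition~\ref{prop:delta}. This proves the claim.

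After shrinking $U$, injectivity holds throughout $Y\cap U$. Then
\[
L'=\wvec\left(N(y)\cap\avec^\perp\right)
\]
is a real hyperplane in $L$. It does not depend on the sign of $\cvec$, and it varies continuously over $Y\cap U$. By \eqref{eq:ab},
\begin{equation}\label{eq:hyperplane}
\phi-\uvec\in L\oplus iL'\qquad\text{on }Y\cap U.
\end{equation}
Let $\Theta$ be the orthogonal reflection of $\Cc^r\cong\Rr^{2r}$ in the real hyperplane $L\oplus iL'$. By Tietze's theorem, $\Theta$ extends from $Y\cap U$ to a continuous real-matrix-valued function on $U$. Shrinking $U$ again, we have $\det\Theta<0$ throughout.

By \eqref{eq:hyperplane}, the sections $(m,\phi-\uvec)$ and $(m,\Theta(\phi-\uvec))$ agree wherever $m=0$. The linear homotopy between them leaves the zero set unchanged, so their indices are equal. They also differ by an orientation-reversing automorphism of the bundle, so their indices are opposite. The index is therefore zero.

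Equation \eqref{eq:chern} now follows from \eqref{eq:local} and Proposition~\ref{prop:total}.
\end{proof}

Admissible chains exist whenever the excluded singularities have large enough codimension.

\begin{cor}\label{cor:generic}
Suppose that $(\Sigma_{\ge k}\setminus\Delta_k)\cup\{d\ge2\}$ is contained in a countable union of submanifolds of codimension greater than $2k$. Then every $2k$-chain can be made admissible by a small perturbation, which does not change $\gamma_k$. If all the singularities are nondegenerate, the hypothesis holds for every $k$, and
\begin{equation}\label{eq:nondeg}
\gamma_k(S)=\sum_j(-1)^{k_e(x_j)}\sigma_j
\end{equation}
for admissible $S$.
\end{cor}

\begin{proof}
Approximate $S$ by a smooth map transverse to $\Delta_k$ and to the given submanifolds. The boundary stays in the open set $R$ during the deformation. The new map misses the given submanifolds, and the preimage of $\Sigma_{\ge k}$ is compact and discrete. For a nondegenerate system, $d=0$ and $\Sigma_l=\Delta_l$ for all $l$, so Theorem~\ref{thm:submanifold} gives the hypothesis. Then \eqref{eq:nondeg} follows from \eqref{eq:williamson}.
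\end{proof}

Every integral homology class has a nonzero multiple represented by a closed oriented manifold \cite{thom}. Under the hypothesis of the corollary, $\Delta_k$ and its signs therefore determine the rational class $c_k(TX)$. For the more customary almost complex structure $-\Jmat$, the class $c_k$ is multiplied by $(-1)^k$, and the weight in \eqref{eq:nondeg} becomes $(-1)^{k_h}$.

\section{Singularity formula for the higher Maslov indices}\label{sec:maslov}

We begin with the higher winding numbers. The trivial bundle over the space of complex $l\times l$ matrices is framed over $GL(l,\Cc)$ by the columns of the matrix. Its $k$th relative Chern class is the coboundary of a unique class $\eta_k\in H^{2k-1}(GL(l,\Cc);\Zz)$. These are the standard primitive generators, and they are compatible with increasing $l$.

Let $g$ be an automorphism of a complex vector bundle over a closed oriented $(2k-1)$-manifold $C$. Add a bundle which makes the sum trivial, so that $g\oplus1$ becomes a map from $C$ to some $GL(l,\Cc)$, and put
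\[
\wn_k(g)=\langle(g\oplus1)^*\eta_k,[C]\rangle .
\]
This depends only on the class of $g$ in $K^{-1}(C)$, and not on the choices made. For $k=1$ it is the winding number of $\det g$. For a map to $GL(k,\Cc)$ it is the degree of the first column, as a map to $\Cc^k\setminus0\simeq S^{2k-1}$.

Suppose now that $TX$ has a Lagrangian subbundle $V$. The main example is the vertical subbundle when $X$ is a cotangent bundle. For a Lagrangian plane $\ell$, let $\kappa_\ell$ be the antilinear involution of the tangent space which fixes $\ell$. Over $R$ the product $\kappa_\lambda\kappa_V$ is a complex linear automorphism of $TX$. For a closed oriented $(2k-1)$-manifold $C$ mapped into $R$, with $k$ odd, the {\it Maslov index} is
\begin{equation}\label{eq:mu}
\mu_k(C)=\wn_k(\kappa_\lambda\kappa_V).
\end{equation}
In $\Rr^{2n}$ one has $\kappa_\lambda\kappa_V=-\Mmat\overline\Mmat{}^{-1}$. So $\mu_1$ is twice the winding number of $\det\Mmat$, as in \cite{FR}. Up to sign, the map $\lambda\mapsto\kappa_\lambda\kappa_V$ is the Cartan embedding of $U(n)/O(n)$ in $U(n)$. The pullbacks of $\eta_1,\eta_3,\eta_5,\ldots$ under this embedding are the Maslov classes of degrees $1,5,9,\ldots$ \cite{fuks,vaisman}, up to normalising constants which vary in the literature.

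\begin{thm}\label{thm:maslov}
Let $X$ be a cotangent bundle, or any symplectic manifold with a Lagrangian subbundle $V\subset TX$. Let $k$ be odd, and let $C$ be the oriented boundary of an admissible $2k$-chain $S$. Then
\begin{equation}\label{eq:maslov}
\mu_k(C)=2\sum_j\sigma_j\sgn\tau_k(x_j).
\end{equation}
If $X=\Rr^{2n}$, then for every $k$, even or odd, the boundary $C$ of an admissible $2k$-chain satisfies
\begin{equation}\label{eq:frame}
\wn_k(\Mmat|_C)=\sum_j\sigma_j\sgn\tau_k(x_j).
\end{equation}
\end{thm}

\begin{proof}
In $\Rr^{2n}$ we have $\gamma_k(S)=\wn_k(\Mmat|_C)$ by the definition of $\eta_k$, so \eqref{eq:frame} is Theorem~\ref{thm:chern}. For \eqref{eq:maslov} it suffices to show that, for odd $k$ and any $2k$-chain,
\begin{equation}\label{eq:mugamma}
\mu_k(C)=2\gamma_k(S).
\end{equation}

Given bundles $\Ecal_0,\Ecal_1$ on $W$ and an isomorphism $f:\Ecal_0\to\Ecal_1$ over $\partial W$, let $(\Ecal_1,\Ecal_0;f)\in K(W,\partial W)$ be the difference class. It is additive under direct sums and under composition \cite{atiyah}. The class $\alpha=(\Ecal,\Cc^n;\Mmat)$ has the same Chern classes as $\hat\Ecal$.

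Let $\kappa_0$ be conjugation in $\Cc^n$, and let $g=\kappa_\lambda\kappa_V$. Since $\kappa_V$ is defined over all of $W$, it identifies $\Ecal$ with its conjugate. The conjugate of $\alpha$ is therefore $\bar\alpha=(\Ecal,\Cc^n;\kappa_V\Mmat\kappa_0)$. On $\partial W$ we have $\Mmat\kappa_0=\kappa_\lambda\Mmat$, so that $g\circ(\kappa_V\Mmat\kappa_0)=\Mmat$. Hence
\[
\alpha=\beta+\bar\alpha,\qquad\text{where }\beta=(\Ecal,\Ecal;g).
\]
Adding a complement to $\Ecal$ over $W$ shows that $c_j(\beta)$ is the coboundary of $(g\oplus1)^*\eta_j$. In particular, $c_k(\beta)$ takes the value $\mu_k(C)$ on $[W,\partial W]$. The product of a coboundary with any class in $H^*(W,\partial W)$ vanishes. So the Whitney formula reduces to
\[
c_k(\alpha)=c_k(\beta)+c_k(\bar\alpha)=c_k(\beta)+(-1)^kc_k(\alpha).
\]
For odd $k$ this is \eqref{eq:mugamma}.
\end{proof}

\section{Examples}\label{sec:examples}

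\subsection{Systems with torus symmetry.}

Suppose that $X$ is connected and that $F_2,\ldots,F_n$ generate an effective action of an $(n-1)$-torus. Let $F_1$ be any invariant Hamiltonian. If $\avec\in N(x)$ is nonzero and $a_1=0$, then $\xi_\avec$ is a nonzero Killing field for an invariant metric, and it vanishes at $x$. Its linearisation is nonzero and skew-symmetric, so it is not nilpotent. Thus $Z(x)$ meets the hyperplane $a_1=0$ only at the origin, and $d\le1$ everywhere. Condition ii) of Definition~\ref{def:admissible} therefore holds for all such systems, however degenerate $F_1$ may be.

If all $n$ integrals generate an effective torus action and $X$ is compact, the singularities are nondegenerate and elliptic. Then $\Delta_k$ is the preimage of the open faces of codimension $k$ of the moment polytope, and \eqref{eq:nondeg} agrees with the classical formula for the Chern classes of a toric manifold \cite{danilov}.

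\subsection{Oscillators with variable coupling.}

Here we show that the higher indices need not vanish in $\Rr^{2n}$. Take $k$ oscillators, with complex coordinates $\zvec=\qvec-i\pvec\in\Cc^k$. Add $k^2$ further freedoms, whose momenta are the real parameters of a Hermitian $k\times k$ matrix $\Amat$ and whose positions $\theta$ are ignorable. Thus $n=k+k^2$. The integrals are the parameters of $\Amat$, together with
\begin{equation}
G_l=\tfrac12\,\zvec^\dagger\Amat^l\zvec,\qquad l=0,\ldots,k-1.
\end{equation}
They are in involution because the powers of $\Amat$ commute. The matrix $\Mmat$ is block triangular. Its diagonal blocks are the identity and $i(\zvec,\Amat\zvec,\ldots,\Amat^{k-1}\zvec)$. So $R$ is the set on which $\zvec$ is a cyclic vector for $\Amat$.

The space $N$ is identified with the real polynomials $f$ of degree less than $k$ such that $f(\Amat)\zvec=0$. The corresponding $\Kmat$ is block triangular, with diagonal block $if(\Amat)$ in the $\zvec$-directions and zero diagonal blocks elsewhere. It is nilpotent exactly when $f(\Amat)=0$. Hence
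\begin{equation}
d=k-(\text{number of distinct eigenvalues of }\Amat).
\end{equation}
Taking $f=1$ shows that $\Sigma_{\ge k}=\Delta_k=\{\zvec=0\}$, with $\sgn\tau_k=(-1)^k$. Thus $\sigma_j\sgn\tau_k(x_j)$ is the local degree of $\zvec:W\to\Cc^k$ at $e_j$, and \eqref{eq:frame} gives
\begin{equation}
\wn_k(\Mmat|_C)=\deg\left(\zvec/|\zvec|:C\to S^{2k-1}\right).
\end{equation}
This can be checked directly, since $i\zvec$ is the first column of the $k\times k$ block.

To obtain a nonzero value, choose $\Amat_0$ with simple spectrum and a cyclic unit vector $\zvec_0$. By a theorem of Bott \cite{bottloops}, there is a smooth map $g:S^{2k-1}\to U(k)$ for which $g\zvec_0$ has degree $(k-1)!$. Let $C$ be the sphere in $R$ given by
\[
\zvec=g\zvec_0,\qquad\Amat=g\Amat_0g^{-1},\qquad\theta=0.
\]
The conjugacy class of $\Amat_0$ is a flag manifold, which has cells only in even dimensions. The complex bordism groups of a point vanish in odd dimensions \cite{milnor}, and so the same holds for the flag manifold. Therefore $\Amat$ extends, with values in this conjugacy class, over a compact oriented manifold $W$ bounded by the sphere. Extend $\zvec$ over $W$ transversally to zero. The resulting chain is admissible and meets only nondegenerate singularities. For every odd $k$,
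\begin{equation}
\mu_k(C)=2\,(k-1)! .
\end{equation}

For $k=3$, this system has degenerate singularities in codimension three, where $\Amat$ has a double eigenvalue. A six-dimensional chain cannot in general be moved off them by a small perturbation. However, $d\ge2$ only where $\Amat$ is scalar, which has codimension eight. So Corollary~\ref{cor:generic} applies to every six-dimensional chain.

\subsection{Singularities of defect two.}\label{sec:sharp}

Finally we show that the bound on the defect cannot be relaxed.

\begin{prop}\label{prop:sharp}
For every odd $k\ge3$ there are an integrable system in some $\Rr^{2n}$, with polynomial integrals of degree at most two, and a $2k$-chain with boundary $C$, such that the chain meets only points of corank at most two and $\mu_k(C)=4$.
\end{prop}

\noindent Such a chain satisfies condition i) of Definition~\ref{def:admissible} and has $d\le2$, while the sum in \eqref{eq:maslov} is empty.

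\begin{proof}
Take $\qvec,\pvec\in\Rr^{2k}$. Add further freedoms with ignorable positions $\theta$, whose momenta are a scalar $t$ and the entries of a real symmetric $2k\times2k$ matrix $\Amat$. The integrals are these momenta and the components $G_\alpha$ of $t\pvec+\Amat\qvec$. We have $\{G_\alpha,G_\beta\}=t(A_{\alpha\beta}-A_{\beta\alpha})=0$. The matrix $\Mmat$ is block triangular, with diagonal blocks $t+i\Amat$ and the identity, and it is block diagonal where $\qvec=\pvec=0$. In particular, the integrals are independent for $t\ne0$.

Regard each $\ell\in\Cc P^{k-1}$ as a real two-plane in $\Cc^k=\Rr^{2k}$, and let $\Pi_\ell$ be the real orthogonal projector onto it. Let $W=D^2\times\Cc P^{k-1}$, where $D^2$ is the unit disk with coordinate $t+is$. Define $S$ by this value of $t$ and
\[
\qvec=\pvec=0,\qquad\theta=0,\qquad\Amat=s\Pi_\ell+(1-\Pi_\ell).
\]
Then
\[
t+i\Amat=(t+is)\Pi_\ell+(t+i)(1-\Pi_\ell).
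\]
This is invertible except at $t=s=0$, where it has corank two.

The complexification of the real plane bundle $\ell$ is $H\oplus\bar H$, and $\Mmat$ is invertible on its complement throughout $W$. Hence the class $\alpha=(\Ecal,\Cc^n;\Mmat)$ is that of multiplication by $t+is$ on $H\oplus\bar H$. If $v$ is the positive generator of $H^2(D^2,\partial D^2)$, its Chern character is
\[
\operatorname{ch}\alpha=v\,(e^h+e^{-h}).
\]
Since $v^2=0$, products of Chern classes of $\alpha$ vanish, and $c_k(\alpha)=(-1)^{k-1}(k-1)!\operatorname{ch}_k\alpha=2vh^{k-1}$. So $\gamma_k(S)=2$, and $\mu_k(C)=4$ by \eqref{eq:mugamma}.
\end{proof}

\section{Discussion}\label{sec:discussion}

As long as the defect is at most one, the Maslov class of degree $2k-1$ and the Chern class $c_k$ are computed by transverse crossings of the singularities of corank exactly $k$. At a nondegenerate singularity the contribution is the intersection sign, reversed once for each elliptic component. This confirms, and makes precise, the expectation expressed in \cite{FR}. Proposition~\ref{prop:sharp} shows where that picture ends: singularities of corank two and defect two can produce Maslov indices of arbitrarily high degree.

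Some questions are not addressed here. Our formulas give the values of cohomology classes on cycles, and so do not detect torsion. We have not computed the contributions of corank-$k$ points outside $\Delta_k$; for $k=1$ these include the degenerate singularities of codimension two found in \cite{FR}. It would also be of interest to find the general correction to \eqref{eq:chern} from the set $\{d\ge2\}$. In the example of Section~\ref{sec:sharp}, it is given by a power of the Pontryagin class of the bundle $N$ of relations among the differentials of the integrals.

\end{document}
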